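\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{thm}[lem]{\bf Theorem}
\newtheorem{prop}[lem]{\bf Proposition}
\newtheorem{cor}[lem]{\bf Corollary}
\newenvironment{pf}{\noindent{\sf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\Pen}{\operatorname{Pen}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pP}{\#_p\mathrm{P}}
\newcommand{\CP}{\mathrm{C}_{=}\mathrm{P}}

\begin{document}

\title{Congruences, signed edge colourings and the Tutte~polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complexity of evaluating the Tutte polynomial is determined at every point over every finite field, both for planar graphs and for arbitrary graphs. In characteristic $p$ an evaluation either takes polynomial time or is $\pP$-hard. The easy points are given by the same equations as in the theorems of Jaeger, Vertigan and Welsh, except that in characteristic $2$ the whole line $y=1$ is easy for arbitrary graphs. For arbitrary graphs the classification is extended to integer points $(a,b)$ and all moduli coprime to $b-1$. The same construction shows that it is $\CP$-complete to decide whether a cubic graph, even a bipartite one, has equally many even and odd edge $3$-colourings. Hence the characterisation problem of Ellingham and Goddyn has no good solution unless the polynomial hierarchy collapses.
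\end{abstract}

\section{Introduction}

Let $T(G;x,y)$ be the Tutte polynomial of a graph $G$, and write $H_q$ for the curve $(x-1)(y-1)=q$. Goodall \cite{G08} expresses a number of evaluations of $T$ on $H_2$, $H_3$ and $H_4$ as biases in the size of subgraphs modulo small integers, and relates them to parity criteria for colourings and flows. This article settles two questions about how much such congruences and parities can tell us efficiently. Which evaluations of $T$ become easy when only a residue is wanted? And can one recognise the cubic graphs for which the parity criterion of Alon and Tarsi succeeds?

Jaeger, Vertigan and Welsh \cite{JVW} proved that evaluating $T$ at an algebraic point of $\mathbb C^2$ is $\#\mathrm P$-hard except on $H_1$ and at the points of Table~\ref{special}. Vertigan \cite{V05} proved that for planar graphs the only further exception is $H_2$. Their proofs interpolate between unboundedly many points of a curve, which cannot be done in a fixed finite field. The problem modulo a prime was taken up by Annan \cite{An94} and Goodall \cite{G04}, who obtained partial results under the assumption $\mathrm{RP}\ne\mathrm{NP}$. Over prime fields the curve $H_2$ is also within reach of the theory of Boolean constraint problems \cite{GHLX}.

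In section~\ref{fields} we give the complete answer. Over any finite field of characteristic $p$, evaluation on planar graphs is $\pP$-hard except on $H_1$, on $H_2$ and at the points of Table~\ref{special} (Theorem~\ref{planar}). On arbitrary graphs it is $\pP$-hard except on $H_1$, at the points of Table~\ref{special} and, when $p=2$, on the line $y=1$ (Theorem~\ref{general}). For example, counting the $4$-colourings of a planar graph is hard modulo every prime $p\ge5$. In section~\ref{powers} we treat arbitrary graphs at integer points $(a,b)$ modulo any prime power coprime to $b-1$. Higher powers of primes dividing $b-1$ are not classified here.

In section~\ref{cubic} we turn to a problem of Ellingham and Goddyn \cite{EG96}, recorded as open in \cite[\S5]{G08}: characterise the edge $3$-colourable cubic graphs whose numbers of even and odd edge $3$-colourings differ. These are the cubic graphs for which the Alon--Tarsi theorem \cite{AT92} yields edge $3$-choosability. The numbers differ in the planar case \cite{P71}, \cite{S74}, and agree for $K_{3,3}$. Norine and Thomas \cite{NT08} treat the stronger property that all colourings have the same sign. Theorem~\ref{EG} shows that deciding whether the numbers agree is $\CP$-complete. So neither answer has short certificates in general, unless the polynomial hierarchy collapses.

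The main tool is Theorem~\ref{universal}: over any field, and for any $q\ne1,2$, the $q$-state Potts model on weighted plane graphs simulates Boolean circuits exactly. Approximate simulations over $\mathbb R$ and $\mathbb C$, based on dense subgroups of Lie groups, are due to Aharonov, Arad, Eban and Landau \cite{AAEL} and Kuperberg \cite{K15}. To remove the weights we use series and parallel connections, as in \cite{JVW}. In place of interpolation we show that the weights which can be produced form a field.

\subsection{Notation and definitions}

Graphs are finite and may have loops and parallel edges. For $G=(V,E)$ and $A\subseteq E$, let $k(A)$ be the number of components of $(V,A)$, and put $r(A)=|V|-k(A)$ and $n(A)=|A|-r(A)$. Then
$$T(G;x,y)=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}(y-1)^{n(A)}.$$
If $V\ne\emptyset$ and each edge $e$ has a weight $h_e$, put
$$Z(G;q,h)=\sum_{A\subseteq E}q^{k(A)-1}\prod_{e\in A}(h_e-1).$$
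When all weights equal $b$ and $q=(a-1)(b-1)$,
\begin{equation}\label{ZT}
Z(G;q,b)=q^{k(E)-1}(b-1)^{r(E)}T(G;a,b).
\end{equation}
If $b-1$ is invertible then $Z$ and $T$ are computationally equivalent, since $T$ is multiplicative over components.

The \emph{special points} over a field $K$ are listed in Table~\ref{special}. In small characteristic some of them coincide.

\begin{table}[ht]
\centering
\caption{\bf\small The special points. Here $i$ and $j$ range over the roots in $K$ of $i^2+1=0$ and $j^2+j+1=0$.}\label{special}
$$\begin{array}{c|c}
\text{curve}&\text{points}\\ \hline
H_0&(1,1)\\
H_2&(0,-1),\ (-1,0),\ (i,-i)\\
H_3&(j,j^2)\\
H_4&(-1,-1)
\end{array}$$
\end{table}

A problem is \emph{$\pP$-hard} if an oracle for it lets us count the satisfying assignments of a Boolean circuit modulo $p$ in polynomial time. Such a problem has no polynomial time algorithm unless $\mathrm{RP}=\mathrm{NP}$ \cite{VV86}. We use the fact that counting the independent sets of a graph modulo $p$ is $\pP$-hard for every prime $p$ \cite{F08}.

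The class $\CP$ consists of the zero sets of differences of two $\#\mathrm P$ functions. A complete problem under many-one reductions is to decide whether $\sum(-1)^{x_1}=0$, the sum being over the satisfying assignments $x$ of a given circuit.

\subsection{Sums over colours}

Let $q$ be an element of a commutative ring. We shall calculate as though there were $q$ colours, in the following precise sense.

A \emph{pattern} on a set $U$ is a partition of $U$, thought of as recording which elements have the same colour. The function $\delta_{uw}$ is $1$ on patterns with $u,w$ in the same block, and $0$ otherwise. Let $f$ be a function of patterns on $U\cup\{z\}$. At a pattern on $U$ with $m$ blocks, define $\sum_z f$ by adding the $m$ values in which $z$ joins a block and $q-m$ times the value in which $z$ is alone.

Let $\delta_\pi$ be the indicator of the patterns at least as coarse as $\pi$. These functions form a basis. The sum $\sum_z\delta_\pi$ equals $q\delta_{\pi-z}$ if $z$ is a singleton of $\pi$, and $\delta_{\pi-z}$ otherwise. Hence sums over different elements commute, and summing
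\begin{equation}\label{product}
\prod_{e=uw\in E}\bigl(1+(h_e-1)\delta_{uw}\bigr)
\end{equation}
over all vertices but one gives $Z(G;q,h)$.

A \emph{gadget} is a weighted graph with some vertices designated as terminals. It \emph{implements} $f$ if the sum of \eqref{product} over its other vertices is a non-zero constant multiple of $f$. It is \emph{plane} if it is drawn in a disc with the terminals on the boundary, in the stated cyclic order. A gadget with terminals $u,w$ implements the \emph{weight} $h$ if it implements $1+(h-1)\delta_{uw}$.

\subsection{Circuits and networks}

A \emph{network} $\mathcal N$ is a connected loopless plane graph with all degrees in $\{1,2,3\}$, in which each edge $e=(u,w)$ carries an invertible matrix $M_e$ with rows and columns indexed by $0,1$. Its value is
$$\val(\mathcal N)=\sum_{\beta:V(\mathcal N)\to\{0,1\}}\ \prod_{e=(u,w)}M_e(\beta_u,\beta_w).$$
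The following is a form of the standard reduction to planar satisfiability \cite{L82}.

\begin{lem}\label{circuit}
From a circuit of size $s$ one can construct in polynomial time a network with $O(s^2)$ edges whose value is the number of satisfying assignments. The same holds for the signed sum $\sum(-1)^{x_1}$. All the matrices have entries in $\{0,\pm1\}$ and determinant $\pm1$.
\end{lem}

\begin{pf}
We may take the circuit to be connected and built from NAND gates. Draw it with $O(s^2)$ crossings and replace each crossing by a planar crossover circuit \cite{Go77}. Express each gate $w=\neg(u\wedge v)$ by the clauses $u\vee w$, $v\vee w$ and $\neg u\vee\neg v\vee\neg w$, and add a clause requiring the output to be true. The incidence graph of variables and clauses is planar, and each satisfying input extends uniquely.

Give each clause a bit $z$. The clause with literals $\ell_1,\dots,\ell_t$ has indicator
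$$\sum_{z\in\{0,1\}}(-1)^z\prod_{\nu=1}^t(1-z\ell_\nu).$$
Each factor $1-z\ell_\nu$ is a matrix of the required kind. The sign $(-1)^z$, and $(-1)^{x_1}$ if wanted, can be absorbed in an incident matrix. Finally, expand each vertex of degree greater than $3$ into a subcubic tree carrying identity matrices.
\end{pf}

\section{The Potts model on plane graphs}\label{potts}

In this section $F$ is a field, $q\in F\setminus\{1,2\}$, and edges may have any weights in $F$. Note that $|F|\ge3$. A bit is represented by $\delta_{ur}$ for a pair of vertices $u,r$, and we call $r$ its \emph{pole}. In a plane graph one pole cannot serve all the bits, so we have to pass a bit from one pole to another. Put $Q=\operatorname{diag}(q-1,1)$. Its entries count the colours of $u$ giving each value of the bit.

\begin{lem}\label{onepole}
For each invertible $2\times2$ matrix $M$ over $F$ there is a plane gadget with terminals $u,r,w$ that implements $M(\delta_{ur},\delta_{wr})$.
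\end{lem}

\begin{pf}
Consider the functions $f(u,w)=\lambda\delta_{uw}+L(\delta_{ur},\delta_{wr})$, where $L$ is any matrix, under the composition $\sum_z f(u,z)f'(z,w)$. The map
$$f\mapsto(\lambda,\ \lambda I+LQ)$$
is injective and turns composition into multiplication.

Build gadgets along a path from $u$ to $w$, drawn with $r$ above it. An edge of weight $h\ne0$ from the current vertex to $r$ corresponds to $(1,\operatorname{diag}(1,h))$. A path edge of weight $0$ corresponds, up to a scalar, to $(1,g)$, where
$$g=\begin{pmatrix}2-q&-1\\1-q&0\end{pmatrix}.$$
A path edge of weight $2-q$ gives its inverse, since
$$\sum_z(1-\delta_{uz})\bigl(1+(1-q)\delta_{zw}\bigr)=(q-1)\delta_{uw}.$$

These matrices generate $\mathrm{GL}_2(F)$. Indeed, take $h\ne0,1$. The matrix $g\operatorname{diag}(1,h)g^{-1}$ has eigenvectors $(1,0)$ and $(2-q,1-q)$, so it is upper triangular and not diagonal. Its commutator with $\operatorname{diag}(1,h)$ is a non-identity upper unitriangular matrix. Conjugating by the diagonal generators gives all upper unitriangular matrices. Conjugating these by $g^{-1}$ gives all lower ones, and the diagonal generators supply all determinants.

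Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. As $\det(I+XQ)=2-q\ne0$, we can implement $\delta_{uw}+X(\delta_{ur},\delta_{wr})$. Add an edge $uw$ of weight $0$ below the path. The result implements $X(\delta_{ur},\delta_{wr})$, which corresponds to $(0,XQ)$. Composing with $(1,MX^{-1})$ gives $(0,MQ)$, as required.
\end{pf}

A \emph{link} with ends $(u,r)$ and $(w,s)$ is a plane gadget implementing
$$\varphi\cdot M(\delta_{ur},\delta_{ws}),$$
where $\varphi$ depends only on $\delta_{rs}$. It is \emph{straight} if its terminals are in the order $u,r,s,w$, and \emph{alternating} if they are in the order $u,r,w,s$. In either case it is a band whose ends are the two pairs.

\begin{lem}\label{links}
For each invertible $M$ and each $\varphi\in\{1,1-\delta_{rs}\}$ there are both straight and alternating links.
\end{lem}

\begin{pf}
Place $u,x,y,w$ on a line, with $r$ above and $s$ below. Use Lemma~\ref{onepole} on $u,r,x$ with a matrix $M_1$, and on $y,s,w$ with the identity matrix. Add edges $xs$ and $yr$ of weight $0$, and an edge $xy$ of weight $2-q$. Now sum the product of these three edge factors over $x,y$, for given values of $\delta_{xr}$ and $\delta_{ys}$.

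If $\delta_{rs}=1$ then both bits must be $0$, and the sum is $(q-1)^2+(1-q)(q-1)=0$. If $\delta_{rs}=0$ the four sums form the matrix
$$B=\begin{pmatrix}2-q&q-2\\q-2&1\end{pmatrix},\qquad \det B=-(q-1)(q-2)\ne0.$$
Taking $M_1=MB^{-1}$ gives an alternating link with $\varphi=1-\delta_{rs}$.

When two links with matrices $M',M''$ are joined along an end $(x,t)$, the sum over $x$ gives the matrix $M'QM''$. Two alternating links as above thus give a straight link with any prescribed invertible matrix and with
$$\varphi=\sum_t(1-\delta_{rt})(1-\delta_{ts})=q-2+\delta_{rs}.$$
The poles $r,s$ are now consecutive on the boundary, so we may join them by an edge. Weight $0$ makes $\varphi$ a non-zero multiple of $1-\delta_{rs}$. Weight $(q-2)/(q-1)$ makes it a non-zero constant.

Lastly, join the first link to a straight link with $\varphi=1$. This gives an alternating link with $\varphi=\sum_t(1-\delta_{rt})=q-1$.
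\end{pf}

\begin{thm}\label{universal}
Fix a field $F$, an element $q\in F\setminus\{1,2\}$ and a finite set of invertible $2\times2$ matrices over $F$. From a network $\mathcal N$ using these matrices one can construct in polynomial time a weighted plane graph $G$ and a scalar $\lambda\ne0$ such that
$$Z(G;q,h)=\lambda\val(\mathcal N).$$
The size of $G$ is linear in that of $\mathcal N$, and its weights lie in a fixed finite subset of $F$.
\end{thm}

\begin{pf}
Replace each vertex of $\mathcal N$ by a quadrilateral with corners $x,r,y,s$, filled with an alternating link implementing
$$(1-\delta_{rs})\,Q^{-1}(\delta_{xr},\delta_{ys}).$$
Three of its sides carry the bits $\beta=\delta_{xr}$, $\beta'=\delta_{ys}$ and $\gamma=\delta_{xs}$. For given values of these bits, summing over $x$ and $y$ gives $0$ if $\beta\ne\beta'$, and otherwise gives
$$(1-\delta_{rs})\,P(\beta,\gamma),\qquad P=\begin{pmatrix}q-2&1\\1&0\end{pmatrix}.$$
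Assign the edges at this vertex to distinct sides among these three, respecting their cyclic order and always using the side $xs$. Multiply the matrix of the edge assigned to $xs$ by $P^{-1}$ at this end. All the edges then see one common bit $\beta$, with weight $1$.

Replace each edge of $\mathcal N$ by a link with its adjusted matrix, straight or alternating as the embedding requires. Use $\varphi=1-\delta$ on the edges of a spanning tree of $\mathcal N$, and $\varphi=1$ on the others. Call the resulting plane graph $G$.

Sum \eqref{product} over everything except the poles $r,s$ of the quadrilaterals. Up to a known non-zero scalar, the result is $\val(\mathcal N)$ times a product of factors $1-\delta$ indexed by the edges of a tree on these poles. Summing over all poles but one, leaf by leaf, contributes a power of $q-1$, which is non-zero.
\end{pf}

\section{The Tutte polynomial over a finite field}\label{fields}

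Throughout this section $K$ is a finite field of characteristic $p$, $(a,b)\in K^2$ and $q=(a-1)(b-1)$.

\subsection{Edge weights}

\begin{lem}\label{subfield}
Let $\Lambda$ be a subset of any field, consisting of $0$ and a non-trivial multiplicative group. If an affine map that does not fix $0$ permutes $\Lambda$, then $\Lambda$ is a subfield.
\end{lem}

\begin{pf}
The elements $t$ with $\Lambda+t=\Lambda$ form an additive group $S\subseteq\Lambda$, invariant under multiplication by $\Lambda\setminus\{0\}$. The commutator of the affine map with multiplication by an element of $\Lambda\setminus\{0,1\}$ is a non-zero translation. Hence $S\ne\{0\}$, and so $S=\Lambda$.
\end{pf}

Let $\Lambda\subseteq K$ be the set of weights implemented by plane gadgets whose edges all have weight $b$, and put $\Omega=\Lambda\cup\{\infty\}$. Parallel connection multiplies weights, so $\Lambda\setminus\{0\}$ is a group. Series connection of $c$ and $h$ gives the weight
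$$\mu_c(h)=\frac{ch+q-1}{h+c+q-2}.$$
This fractional linear map has determinant $(c-1)(c+q-1)$ and takes $\infty$ to $c$. So if $c\in\Lambda\setminus\{1,1-q\}$ then $\mu_c$ permutes the finite set $\Omega$.

\begin{lem}\label{zero}
Suppose $b\ne1$, $q\ne1$ and $(a,b)$ is not special. Then $0\in\Lambda$.
\end{lem}

\begin{pf}
Suppose not. Then $\Lambda$ is the group of $n$th roots of unity for some $n\ge2$ prime to $p$. If $\Lambda\subseteq\{1,1-q\}$ then $b=1-q=-1$ and $(a,b)=(0,-1)$. So we may choose $c\in\Lambda\setminus\{1,1-q\}$.

The element $d=2-q-c$ is sent to $\infty$ by $\mu_c$, so $d\in\Lambda$. Also $d\ne1$. Writing $\mu_c(dz)=cz'$, we find
$$(1-z)(1-z')=D,\qquad\text{where } D=1+\frac{q-1}{cd}.$$
Here $z\mapsto z'$ permutes $\Lambda\setminus\{1\}$. Hence $D\ne0$, and $D\ne1$ since $q\ne1$. The $n-1$ distinct roots of
$$f(t)=\frac{1-(1-t)^n}{t}=\sum_{\ell=0}^{n-1}(-1)^\ell\binom n{\ell+1}t^\ell$$
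are thus permuted by $t\mapsto D/t$. So $t^{n-1}f(D/t)$ is a constant multiple of $f(t)$, and comparing coefficients gives
$$\binom n{\ell+1}D^\ell=n\binom n\ell\qquad(0\le\ell<n).$$
By induction none of these binomial coefficients vanishes in $K$. Multiplying by $\ell+1$ and cancelling,
\begin{equation}\label{binomial}
(n-\ell)D^\ell=(\ell+1)n\qquad(0\le\ell<n).
\end{equation}

Suppose $n\ge4$. The cases $\ell=1,2$ give $(n-3)(n+1)=0$ in $K$. If $n=3$ in $K$ then the case $\ell=3$ forces $p=2$. So in either event $n=-1$ in $K$. Now \eqref{binomial} gives $2D=2$ and $3D^2=3$, whence $D=1$, a contradiction.

If $n=2$ then $b=c=d=-1$. Hence $q=4$ and $(a,b)=(-1,-1)$.

If $n=3$ then $p\ne3$, and \eqref{binomial} gives $2D=6$ and $D^2=9$. So $D=3$, that is, $1-c-d=2cd$. As $c^2+c=-1$, this rules out $d=c$. Hence $d=c^2$, $q=3$ and $(a,b)=(b^2,b)$, which is special.
\end{pf}

\begin{cor}\label{allweights}
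Suppose $b\ne1$, $q\notin\{1,2\}$ and $(a,b)$ is not special. Then $\Lambda$ is a subfield of $K$ containing $q$.
\end{cor}

\begin{pf}
By Lemma~\ref{zero}, both $\mu_0$ and $h\mapsto1/h$ permute $\Omega$. Hence so does the affine map
$$h\mapsto\frac1{\mu_0(h)}=\frac{h+q-2}{q-1}.$$
It sends $0$ to an element other than $0$ and $1$, so Lemma~\ref{subfield} applies. It sends $2-q$ to $0$, so $q\in\Lambda$.
\end{pf}

\subsection{Eulerian subgraphs in characteristic $2$}

At the special points over $\mathbb C$ the value of $T$ lies in $\mathbb Z[i]$ or $\mathbb Z[j]$ and can be computed exactly in polynomial time \cite{JVW}. Applying a ring homomorphism gives the values at the special points over $K$. On $H_1$ we have $T(G;a,b)=b^{|E|}(b-1)^{-r(E)}$.

There is one further easy case. It comes from van der Waerden's eulerian expansion and the passage from the Ising model to matchings used by Fisher \cite{Fi66}. In characteristic $2$ this does not need planarity.

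\begin{prop}\label{two}
If $p=2$ then $T(G;a,1)$ can be computed in polynomial time for all graphs $G$.
\end{prop}

\begin{pf}
We may assume $a\ne1$. Since $q=0=2$ in $K$, and $A$ contains $2^{n(A)}$ eulerian subgraphs,
$$(a-1)^{n(E)}T(G;a,1)=\sum_{A\subseteq E}2^{n(A)}(a-1)^{|E\setminus A|}=\sum_{\text{eulerian }B\subseteq E}a^{|E\setminus B|}.$$
Form a graph on the half-edges of $G$. Join the two halves of each edge with weight $a$, and join any two half-edges at the same vertex with weight $1$. A set of even size has an odd number of pairings, so the last sum equals the weighted sum of the perfect matchings of this graph. In characteristic $2$ that is a Pfaffian, and so it is the unique square root of a determinant.
\end{pf}

\subsection{Evaluations for planar graphs}

\begin{thm}\label{planar}
Evaluating $T(G;a,b)$ for planar graphs $G$ takes polynomial time if $q\in\{1,2\}$ or $(a,b)$ is special. At every other point of $K^2$ it is $\pP$-hard.
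\end{thm}

\begin{pf}
For planar $G$ the polynomial $Z(G;2,y)\in\mathbb Z[y]$ can be computed in polynomial time \cite{Fi66}, \cite{Ka67}. This deals with $q=2$ when $b\ne1$. If $q=2$ and $b=1$ then $p=2$, and Proposition~\ref{two} applies. The other easy cases were given above.

Now suppose $q\notin\{1,2\}$ and $(a,b)$ is not special. Planar duality exchanges $a$ and $b$, so we may assume $b\ne1$. By Corollary~\ref{allweights} we can apply Theorem~\ref{universal} with $F=\Lambda$ to the network of Lemma~\ref{circuit}. Replace each weighted edge by a fixed plane gadget implementing its weight. This gives a plane graph $G$ for which $Z(G;q,b)$ is a known non-zero multiple of the number of satisfying assignments of the circuit. By \eqref{ZT}, the value $T(G;a,b)$ determines that number modulo $p$.
\end{pf}

\begin{cor}
For planar graphs it is $\pP$-hard to count forests or connected spanning subgraphs modulo any odd prime $p$. It is $\pP$-hard to count proper $4$-colourings, nowhere-zero $4$-flows or acyclic orientations modulo any prime $p\ge5$.
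\end{cor}

\begin{pf}
Apply Theorem~\ref{planar} at $(2,1)$, $(1,2)$, $(-3,0)$, $(0,-3)$ and $(2,0)$.
\end{pf}

The reduction also gives a lower bound in characteristic $0$, of the same order in the exponent as the running time of the algorithm of Sekine, Imai and Tani \cite{SIT}.

\begin{cor}
Let $(a,b)\in\mathbb C^2$ be an algebraic point that is not special and does not lie on $H_1\cup H_2$. Under the randomised exponential time hypothesis, $T(G;a,b)$ cannot be computed in time $2^{o(\sqrt m)}$ for planar graphs with $m$ edges.
\end{cor}

\begin{pf}
Modulo all but finitely many prime ideals of $\mathbb Q(a,b)$, the point reduces to a hard point of Theorem~\ref{planar}. Fix one such ideal. A $3$-CNF formula of size $s$ gives a graph with $O(s^2)$ edges, so the supposed algorithm would count its solutions modulo $p$ in time $2^{o(s)}$. This would decide formulae with at most one solution, which contradicts the hypothesis by the isolation lemma of \cite{CIKP} and the sparsification lemma of \cite{IPZ}.
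\end{pf}

\subsection{Evaluations for arbitrary graphs}

We use a familiar device from modular counting \cite{GHLX}: placing $|K|-1$ copies of a gadget on the same terminals implements the indicator of the support of its function.

\begin{thm}\label{general}
Evaluating $T(G;a,b)$ for arbitrary graphs $G$ takes polynomial time if $q=1$, if $(a,b)$ is special, or if $p=2$ and $b=1$. At every other point of $K^2$ it is $\pP$-hard.
\end{thm}

\begin{pf}
By Proposition~\ref{two} and Theorem~\ref{planar}, it remains to prove hardness when $q=2$, $b\ne0$ and $b^4\ne1$. Lemma~\ref{zero} gives $0\in\Lambda$. Hence $-1/b=\mu_b^{-1}(0)$ lies in $\Lambda$, and so does $-b^{-2}$.

Now $Z$ is a sum over assignments of two colours in which the colour of one vertex $r$ is fixed. Join a new vertex to $u$ and $w$ with weight $b$, and to $r$ with weight $-b^{-2}$. The sum over its colour is
$$b^2-b^{-2},\qquad b-b^{-1},\qquad 0$$
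according as none, one or both of $u,w$ have the colour of $r$. Only the last value is zero. Replace every edge $uw$ of a given graph by $|K|-1$ copies of this gadget, all sharing one new vertex $r$. Then $Z$ counts the independent sets of the given graph modulo $p$.
\end{pf}

\section{Prime power moduli}\label{powers}

By the Chinese remainder theorem, the next result classifies the evaluation of $T$ at an integer point $(a,b)$ modulo any integer coprime to $b-1$.

\begin{thm}\label{primepower}
Let $a,b\in\mathbb Z$ and $q=(a-1)(b-1)$, and let $p^k$ be a prime power with $p\nmid b-1$. Evaluating $T(G;a,b)$ modulo $p^k$ for arbitrary graphs takes polynomial time if
\begin{itemize}
\item[(i)] $q\equiv1\pmod{p^k}$, or
\item[(ii)] for some $N\in\{2,3,4\}$ the point $(a,b)$ reduces modulo $p$ to a point listed against $H_N$ in Table~\ref{special}, and $(q-1)(q-N)\equiv0\pmod{p^k}$.
\end{itemize}
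Otherwise it is $\pP$-hard.
\end{thm}

\begin{pf}
We work with $Z$. Case (i) follows from $Z(G;1,b)=b^{|E|}$. In case (ii),
$$Z(G;q,b)\equiv b^{|E|}+(q-1)\frac{Z(G;N,b)-b^{|E|}}{N-1}\pmod{p^k},$$
so it suffices to find $Z(G;N,b)$ modulo $p^{k+1}$. By Hensel's lemma the special point lifts to the $p$-adic integers. Let $b_0\equiv b\pmod p$ be the second coordinate of the lift. Expanding \eqref{product} gives
$$Z(G;N,b)=\sum_{A\subseteq E}(b-b_0)^{|A|}Z(G/A;N,b_0).$$
Only the terms with $|A|\le k$ matter, and each is an evaluation at a special point.

Suppose now that neither (i) nor (ii) holds. By Theorem~\ref{general} we may assume that, modulo $p$, the point is special or lies on $H_1$. Let $N$ now be the least positive integer such that $p^k$ divides $(q-1)\cdots(q-N)$. Then $N\equiv q\pmod p$. If $N\le p$ then $q\equiv N\pmod{p^k}$, and (i) or (ii) holds. So $N>p$. Case (ii) also excludes the possibility that $p=3$, $N=4$ and $b\equiv-1$.

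Consider a graph with $N$ distinguished vertices, called \emph{pins}, which are pairwise joined with weight $0$, all other weights being $b$. Its value of $Z$ can be found from boundedly many oracle calls, by deleting and contracting the edges of weight $0$. This value is $(q-1)\cdots(q-N+1)Z'$, where $Z'$ is the sum over the other vertices when the pins have distinct colours. By the choice of $N$ we can read off $Z'$ modulo $p$. As $Z'$ is an integer polynomial in $q$, we may replace $q$ by $N$. We can therefore compute, in $\mathbb F_p$, sums over assignments of the colours $1,\dots,N$ in which pin $c$ has colour $c$. As before, any function we implement may be replaced by the indicator of its support.

Put $v=b-1$. Join a new vertex $z$ to a set $J$ of pins. Write $h_c=b$ for $c\in J$ and $h_c=1$ otherwise, and put $S=\sum_c h_c=N+|J|v$.

If $z$ is also joined to a vertex $u$, the sum over $z$ is $S+vh_u$. Its support is $J$ when $|J|\equiv-a$, and is the complement of $J$ when $N-|J|\equiv ab$. One of $-a$ and $ab$ has a representative $d$ with $2\le d\le N-1$. For otherwise $N=p+1$ and $a\equiv b\equiv-1$, which gives the excluded case $p=3$, $N=4$. By intersecting sets of size $d$ we can thus restrict a vertex to any two colours.

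If instead $z$ is joined to two vertices $u,w$, the sum over $z$ is
$$f(u,w)=S+v(h_u+h_w)+v^2h_u\delta_{uw}.$$
There are three cases.

\emph{Case $b\not\equiv-1$.} Restrict $u,w$ to $\{1,2\}$, and take $2\in J$, $1\notin J$. Then $f(2,2)=S+vb(b+1)$, and the other three values equal $S+v(b+1)$, which is different. Since $|J|$ ranges from $1$ to $N-1$, it takes every residue, and we can make $f(2,2)=0$. So we can count independent sets modulo $p$.

\emph{Case $b\equiv-1$ and $N=p+1$.} Here $p\ge5$. Two edges in series implement the weight $-1/3\not\equiv\pm1$. The argument of the first case applies with this weight in place of $b$.

\emph{Case $b\equiv-1$ and $N\ge p+2$.} Restrict $u$ to $\{1,3\}$ and $w$ to $\{2,4\}$, and take $3,4\in J$ and $1,2\notin J$. The four values of $f$ are $S+2v$, $S$, $S$ and $S-2v$. Here $p$ is odd and $|J|$ takes at least $p-1$ residues, so we can make exactly one of the four vanish. By permuting colours we can forbid any chosen pair. Forbidding two pairs copies a bit between the two sets of colours, and so again we can count independent sets.
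\end{pf}

For example, the number of acyclic orientations can be found modulo $m$ in polynomial time when $m$ divides $6$, and for no other $m$ unless $\mathrm{RP}=\mathrm{NP}$.

\section{Edge $3$-colourings of a cubic graph}\label{cubic}

Let $H$ be a cubic graph with a cyclic order of the edges at each vertex. Given a proper edge colouring by $\mathbb F_3$, a vertex has sign $+1$ if its colours occur in the cyclic order $0,1,2$, and sign $-1$ otherwise. The colouring is even or odd according to the product of these signs. Let $\Pen(H)$ be the number of even colourings minus the number of odd ones. Changing the cyclic orders affects only its sign.

Suppose $H$ is simple and connected, and direct the triangles of its line graph $L(H)$ by the cyclic orders. A colouring gives a nowhere-zero $\mathbb F_3$-tension of $L(H)$, equal on each triangle to the sign of the corresponding vertex. So $\Pen(H)/3$ is the difference between the numbers of such tensions taking the value $-1$ an even and an odd number of times. The problem in \cite{EG96} and \cite[\S5]{G08} thus asks when $\Pen(H)\ne0$.

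We use Penrose's description \cite{P71} of $\Pen(H)$ as a contraction of alternating tensors, one for each vertex. Let $H$ be bipartite, with edges directed from black to white. A \emph{piece} is a fragment of such a graph with four loose ends, where ends $1,3$ are directed inwards and ends $2,4$ outwards. We allow strands with no vertices, a closed strand having value $3$. Joining outward ends to inward ends preserves bipartiteness.

The signed count of colourings of a piece, as a function of the colours of its ends, is a tensor. It is invariant under $\mathrm{SL}_3$, since it is a contraction of copies of the determinant and its dual. It is therefore a rational linear combination of
$$D=\delta_{12}\delta_{34}\qquad\text{and}\qquad C=\delta_{14}\delta_{23}.$$
We say that the piece has weight $h\in\mathbb Q$ if its tensor is a non-zero multiple of $3D+(h-1)C$, and weight $\infty$ if it is a non-zero multiple of $C$.

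\begin{lem}\label{rational}
Every rational number is the weight of a piece.
\end{lem}

\begin{pf}
Let $\Omega$ be the set of weights of pieces. It contains $1$ and $\infty$. We describe three operations on it.

First, join end $2$ of one piece to end $1$ of another, and end $4$ of the second to end $3$ of the first. For this product $D$ is the identity and $C^2=3C$. So $\Omega$ is closed under multiplication by any of its finite non-zero elements.

Second, exchanging the labels $2$ and $4$ exchanges $C$ and $D$. So $\Omega$ is closed under the involution $\sigma(h)=(h+8)/(h-1)$.

Third, take $K_{3,3}$ with black vertices $b_1,b_2,b_3$ and white vertices $w_1,w_2,w_3$, ordering the edges at each vertex by the index of the other end. Replace the edges $b_1w_1,b_2w_2$ by a piece with tensor $t$, attaching its ends $1,2,3,4$ to $b_1,w_1,b_2,w_2$. Replace $b_1w_2,b_2w_1$ by a piece with tensor $t'$, attached to $b_1,w_2,b_2,w_1$. The resulting value $\Theta(t,t')$ is bilinear. Exchanging $w_1$ and $w_2$ exchanges the two pieces and reverses the order at the three black vertices. Hence
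$$\Theta(t,t')=-\Theta(t',t).$$
The graph for $\Theta(D,C)$ is a triple edge with two digons inserted, so $\Theta(D,C)=\pm24$. Thus $\Theta$ is non-degenerate.

Omitting the second piece leaves four loose ends. Relabel them by the permutation $(12)(34)$, which fixes $C$ and $D$. This gives a piece whose tensor is non-zero if $t$ is, and has contraction $\Theta(t,t)=0$ with $t$. The contraction of $3D+(h-1)C$ with $3D+(h'-1)C$ is $9(hh'+8)$, and its contraction with $C$ is $9h$. So $\Omega$ is closed under the involution $\iota(h)=-8/h$.

In particular $0,-8\in\Omega$. Conjugation by $\iota$ turns multiplication by $c$ into division by $c$, so $\Omega\setminus\{0,\infty\}$ is a non-trivial group. Finally,
$$h\mapsto\iota\bigl(\sigma(-8\,\sigma(h))\bigr)=-h-7$$
permutes $\Omega$. By Lemma~\ref{subfield}, $\Omega\setminus\{\infty\}=\mathbb Q$.
\end{pf}

The next lemma is the loop representation of the Potts model \cite{BKW}, with each loop having value $3$.

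\begin{lem}\label{loops}
Fix a finite set of rational weights. From a plane graph $G$ with these weights one can construct in polynomial time a simple connected bipartite cubic graph $H$ such that $\Pen(H)$ is a non-zero multiple of $Z(G;9,h)$.
\end{lem}

\begin{pf}
Draw an anticlockwise strand around each vertex of $G$. For each edge $e$, cut the two strands it crosses and insert a piece of weight $h_e$, in such a way that $D$ restores the strands and $C$ routes them along the two sides of $e$. Expand all the tensors. Choosing $C$ on the edges of $A$ and $D$ on the rest gives the boundary of a thin neighbourhood of $(V,A)$. By Euler's formula this has $2k(A)+|A|-|V|$ components. Up to a non-zero scalar the value is therefore
$$\sum_{A\subseteq E}3^{|E\setminus A|}\,3^{2k(A)+|A|-|V|}\prod_{e\in A}(h_e-1)=3^{|E|-|V|+2}Z(G;9,h).$$

The following changes multiply the value by non-zero constants. Discard the closed strands, and add a cube as a new component. Its value is $\pm24$. By invariance, cutting an edge of a bipartite cubic graph $H'$ leaves $\Pen(H')/3$ times the identity tensor. So we may remove parallel edges by inserting in them a cube with one edge cut. We may also join two components by cutting an edge of each and reconnecting the ends crosswise, which divides the value by $3$.
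\end{pf}

\begin{thm}\label{EG}
Deciding whether a cubic graph has equally many even and odd edge $3$-colourings is $\CP$-complete under many-one reductions. This remains so for simple connected bipartite cubic graphs, all of which are edge $3$-colourable.
\end{thm}

\begin{pf}
The problem lies in $\CP$ by definition. Given a circuit, apply Lemma~\ref{circuit} for the signed sum, then Theorem~\ref{universal} with $F=\mathbb Q$ and $q=9$, and then Lemma~\ref{loops}. The resulting graph $H$ has $\Pen(H)=0$ if and only if $\sum(-1)^{x_1}=0$.
\end{pf}

\begin{cor}
If the class of edge $3$-colourable cubic graphs with $\Pen(H)\ne0$ belongs to $\mathrm{NP}$, to $\mathrm{coNP}$, or to any level of the polynomial hierarchy, then the hierarchy collapses.
\end{cor}

\begin{pf}
By Theorem~\ref{EG}, the class $\CP$ would lie in a fixed level. The whole hierarchy is contained in $\mathrm{NP}^{\CP}$, by the theorems of Toda \cite{Toda} and Tor\'an \cite{Toran}.
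\end{pf}

By Galvin's theorem \cite{Ga95} every bipartite cubic graph is edge $3$-choosable. For these graphs, then, the conclusion of the Alon--Tarsi criterion always holds, while deciding whether its hypothesis holds is as hard as comparing two $\#\mathrm P$ functions for equality.

\end{document}
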